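\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}

\title{Polynomial Exponents in Arithmetic Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sahasrabudhe proved that every finite colouring of $\N$ admits $x_1,\ldots,x_m$ whose products and order-respecting exponential compositions all have one colour. We extend his theorem to compositions whose second level of exponents need not respect the order. For example, one can always find a monochromatic set $\{a,b,c,ab,a^b,a^{2^b},a^{b^c},a^{c^b}\}$. We deduce a classification of the partition regular second order systems in which no exponent is raised to a power involving itself. We also show that $\{a,b,a^{b^b}\}$ is partition regular, and determine all the expressions in $b$, built by multiplication and exponentiation, that can take the place of $b^b$.
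\end{abstract}

\section{Introduction}

A pattern is \emph{partition regular} if every finite colouring of $\N$ contains a monochromatic instance of it. In this paper the variables of a pattern are always required to exceed $1$. The classical examples are linear, and polynomial examples are provided by the theorems of Bergelson and Leibman \cite{BL} and of Moreira \cite{Mo}.

Exponential patterns were first considered by Sisto \cite{Si}, who found a monochromatic triple $a,b,a^b$ in every $2$-colouring. Sahasrabudhe \cite{Sa} treated any number of colours, and proved the partition regularity of a large family of patterns, the \emph{finite exponential-product} (FEP) sets. He went on to give a Rado-type criterion for systems of exponential equations \cite{Sa2}. Di Nasso and Ragosta \cite{DR} obtained an infinite version of the purely exponential part of the FEP theorem. Goswami and Patra \cite{GP} extended it to allow polynomials in the logarithms of the variables, which gives terms such as $a^{2^{P(\log_2 b)}}$. Alweiss, Bowen and Sabok \cite{ABS} found $a,b,a^b,ab,\ldots,ab^k$ in every $2$-colouring.

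The exponential compositions in these papers can all be found among the powers of $2$. Moreover, a tower $a^{b^c}$ in an FEP set must have $c$ later than $b$ in a fixed order of the variables. We remove this restriction.

\begin{theorem}\label{thm:example}
Every finite colouring of $\N$ admits $a,b,c>1$ such that
\[ a,\ b,\ c,\ ab,\ ac,\ bc,\ abc,\ a^b,\ a^c,\ b^c,\ a^{2^b},\ a^{b^c},\ a^{c^b} \]
all have the same colour.
\end{theorem}

Here it is necessary to leave the powers of $2$. Let $l(a)$ be the largest $l$ such that $a>1$ is an $l$th power, and colour $a$ by the $2$-adic valuation of $l(a)$ modulo $q$. Then $a$ and $a^{2^b}$ have the same colour only when $q$ divides $b$. So no fixed finite set of primes suffices.

To state the general result, for $w\in\N$ let $\E_w$ be the finite set of functions
\[ \varphi(t)=t^{p}\,n_1^{t}\,n_2^{t^2}\cdots n_w^{t^w},\qquad p\in\{0,\ldots,w\},\quad n_1,\ldots,n_w\in[w], \]
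where $[w]=\{1,\ldots,w\}$, and put $\E=\bigcup_w\E_w$. A \emph{weight} is any function $W$ from the finite subsets of $\N$ to $\N$. The \emph{polynomial exponential-product set} $PEP_W(x_1,\ldots,x_m)$ consists of all numbers
\[ \prod_{i\in B}x_i^{e_i},\quad\text{where}\quad \emptyset\ne B\subseteq[m],\quad e_i=\prod_{j>i,\ j\notin B}\varphi_{ij}(x_j),\quad \varphi_{ij}\in\E_{W(\{x_{j+1},\ldots,x_m\})}. \]

\begin{theorem}\label{thm:main}
For every $m\in\N$, every weight $W$ and every finite colouring of $\N$, there are $x_1,\ldots,x_m>1$ such that $PEP_W(x_1,\ldots,x_m)$ is monochromatic.
\end{theorem}

Using only the functions $\varphi(t)=t^p$ gives the set $FEP_W(x_1,\ldots,x_m)$, so Theorem~\ref{thm:main} contains the main theorem of \cite{Sa}. Theorem~\ref{thm:example} is the case $(x_1,x_2,x_3)=(a,b,c)$ with $W(\{c\})=c$.

In \cite{Sa} the FEP theorem is used to classify systems of terms $x_i^{x_j}$. We can now go one level higher. A \emph{second order system} consists of the variables $x_1,\ldots,x_m$ and finitely many terms
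\[ x_i^{\,\prod_{j\in J}x_j^{P_j}},\qquad \emptyset\neq J\subseteq [m], \]
where each $P_j$ is a non-zero polynomial, with non-negative integer coefficients, in the variables other than $x_j$. Its \emph{digraph} has an edge $i\to j$ whenever $x_j$ occurs anywhere in the exponent of a term with base $x_i$. Loops count as cycles.

\begin{theorem}\label{thm:class}
A second order system is partition regular if and only if its digraph has no directed cycle.
\end{theorem}

If we omit the products and reverse the order, there is also an infinite version. The case $\varphi(t)=t^p$ is the theorem of Di Nasso and Ragosta.

\begin{theorem}\label{thm:inf}
For every weight $W$ and every finite colouring of $\N$, there are $1<x_1<x_2<\cdots$ such that all the numbers
\[ x_i^{\varphi_1(x_1)\cdots\varphi_{i-1}(x_{i-1})},\qquad i\in\N,\quad \varphi_j\in\E_{W(\{x_1,\ldots,x_{j-1}\})}, \]
have the same colour.
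\end{theorem}

The simplest exponent not covered so far is $b^b$. Sahasrabudhe conjectured that $a,b,a^b,a^{b^b}$ is not partition regular. As evidence, he showed that the pair $a,a^{b^b}$ can be avoided among the powers of $2$, and that the pair $a,a^{b^{b^b}}$ can be avoided in $\N$. It turns out that the first obstruction disappears in $\N$, and we can locate the exact threshold.

\begin{theorem}\label{thm:bb}
Let $\varphi(t)$ be an expression built from the variable $t$ by multiplication and exponentiation. The pattern $a,b,a^{\varphi(b)}$ is partition regular if and only if $\varphi(t)=t^{P(t)}$ for a polynomial $P$. In particular, $a,b,a^{b^b}$ is partition regular.
\end{theorem}

\begin{theorem}\label{thm:three}
Any three of the four terms $a,b,a^b,a^{b^b}$ form a partition regular pattern.
\end{theorem}

We do not settle the conjecture on all four terms, and we return to it in Section~\ref{sec:open}. Theorems~\ref{thm:main} and~\ref{thm:inf} are proved in Sections~\ref{sec:main} and~\ref{sec:inf}. Section~\ref{sec:bb} contains the positive results about $b^b$, and Section~\ref{sec:neg} completes the two classifications.

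\section{Definitions and Preliminaries}

We write $V$ for the multiplicative group of positive rationals in additive notation, and $v(n)$ for the element corresponding to $n$. Thus $v(nn')=v(n)+v(n')$ and $v(b^b)=b\,v(b)$. If $A$ is an abelian group, then $A[t_1,\ldots,t_q]$ is the additive group of polynomials with coefficients in $A$.

We use \emph{compactness} in the following form. Suppose that every $r$-colouring of a set admits a configuration of a certain kind, and that each configuration involves only finitely many points. Then a single finite list of configurations serves for all $r$-colourings. A similar argument lets us pass from $V$ to $\N$.

\begin{fact}\label{fact:VN}
For every finite colouring $\tau$ of $\N^k$ there is a finite colouring $\tau'$ of $V^k$ such that each finite $\tau'$-monochromatic set has a translate which corresponds to a $\tau$-monochromatic subset of $\N^k$.
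\end{fact}
\begin{proof}
For each $x\in\Q_{>0}^k$, the colour $\tau(n!\,x)$ is defined for all large $n$. Let $\tau'$ be a pointwise limit along a subsequence.
\end{proof}

We need three known results. The first is the polynomial van der Waerden theorem \cite{BL}.

\begin{theorem}\label{thm:BL}
Let $f$ be a finite colouring of an abelian group $A$, and let $\mathcal Q\subseteq A[t]$ be finite. There are $y\in A$ and an integer $n>1$ with $f(y+Q(n))=f(y+Q(0))$ for all $Q\in\mathcal Q$.
\end{theorem}

The usual statement has $A=\Z^D$, $Q(0)=0$ and $n\geq1$. To deduce ours, colour $y$ by $(f(y+Q(0)))_{Q}$, pull back along a homomorphism $\Z^D\to A$ whose image contains all the coefficients, and use the polynomials $Q(2t)-Q(0)$.

The second is the Hales--Jewett theorem \cite{HJ}. For a finite alphabet $\Sigma$ and $r\in\N$, there is an $N$ such that every $r$-colouring of $\Sigma^N$ has a monochromatic \emph{line}. A line consists of the $|\Sigma|$ words that are constant on a given non-empty set $\alpha\subseteq[N]$ and take given values outside $\alpha$.

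The third is the finite unions theorem, in the ordered form proved in \cite[Section 4]{Sa}.

\begin{theorem}\label{thm:FU}
For all $m,r$ there is an $N$ such that every $r$-colouring of the subsets of $[N]$ admits non-empty sets $A_1,\ldots,A_m$, with $\max A_j<\min A_{j+1}$, all of whose non-empty unions have the same colour.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $\varphi\in\E_w$ we have
\begin{equation}\label{eq:vphi}
v(\varphi(b))=p\,v(b)+b\,v(n_1)+\cdots+b^w v(n_w).
\end{equation}
We therefore need a van der Waerden theorem in which the same $b$ acts both multiplicatively and polynomially. We will take $b$ to be a product of many variables, and make each variable responsible for the polynomial terms at one location. The nested choice of variables is in the spirit of Shelah's proof of the Hales--Jewett theorem \cite{Sh}. Products of successive polynomial van der Waerden steps also appear in \cite{Mo}.

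\begin{lemma}\label{lem:sep}
Let $A$ be an abelian group and let $\lambda_{ij}:\N\to A$, for $i,j\in[q]$, be arbitrary functions. For $\mathbf n\in\N^q$ put $\Lambda_i(\mathbf n)=\sum_j\lambda_{ij}(n_j)$. For each $i$, let $\mathcal P_i\subseteq A[t_1,\ldots,t_q]$ be a finite set of polynomials divisible by $t_i$. Then every finite colouring $f$ of $A$ admits $x\in A$ and $n_1,\ldots,n_q>1$ such that
\[ f\bigl(x+\Lambda_i(\mathbf n)+P(\mathbf n)\bigr)=f\bigl(x+\Lambda_i(\mathbf n)\bigr)\qquad\text{for all } i\in[q],\ P\in\mathcal P_i. \]
\end{lemma}
\begin{proof}
We use induction on $q$, for all groups at once. The case $q=0$ is trivial. Suppose that $f$ has $r$ colours. Write $t=t_q$, $\mathbf n'=(n_1,\ldots,n_{q-1})$ and $\Lambda_i'(\mathbf n')=\sum_{j<q}\lambda_{ij}(n_j)$.

For $i<q$, regard the members of $\mathcal P_i$ as polynomials in $t_1,\ldots,t_{q-1}$ with coefficients in $A[t]$, and regard $\Lambda'_i$ as taking values in $A\subseteq A[t]$. The induction hypothesis applies to these data in the group $A[t]$. By compactness, there is a finite set $K$ of pairs $(z,\mathbf n')$, with $z\in A[t]$, that contains a solution for every $r^{q-1}$-colouring of $A[t]$.

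Since $P(\mathbf n',0)=0$ for $P\in\mathcal P_q$, Theorem~\ref{thm:BL} gives $y\in A$ and $n>1$ such that
\begin{equation}\label{eq:outer}
f\bigl(y+\Lambda_q'(\mathbf n')+z(n)+P(\mathbf n',n)\bigr)=f\bigl(y+\Lambda_q'(\mathbf n')+z(0)\bigr)
\end{equation}
for all $(z,\mathbf n')\in K$ and $P\in\mathcal P_q\cup\{0\}$. Now colour $Q\in A[t]$ by
\[ \Bigl(f\bigl(y-\lambda_{qq}(n)+\lambda_{iq}(n)+Q(n)\bigr)\Bigr)_{i<q}, \]
and take a solution $(z,\mathbf n')\in K$ for this colouring. Put $n_q=n$ and $x=y-\lambda_{qq}(n)+z(n)$. For $i<q$, the required identity is given by the $i$th coordinate of this colouring. For $i=q$ we have $x+\Lambda_q(\mathbf n)=y+\Lambda'_q(\mathbf n')+z(n)$, so it follows from \eqref{eq:outer}.
\end{proof}

Call a map $F:\N\to A$ \emph{admissible} if $F=L+P$, where $L(bb')=L(b)+L(b')$ for all $b,b'$, and $P\in A[t]$ has $P(0)=0$. The next proposition is the van der Waerden theorem we need. For a related density result, on the pattern $x,x+b,x+\Omega(b)$, see Charamaras \cite{Ch}.

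\begin{prop}\label{prop:mixed}
Let $\mathcal F$ be a finite set of admissible maps into an abelian group $A$. Every finite colouring $f$ of $A$ admits $x\in A$ and $b>1$ such that $\{x+F(b):F\in\mathcal F\}$ is monochromatic.
\end{prop}
\begin{proof}
Write $\mathcal F=\{L_c+P_c:c\in\Sigma\}$, and take $N$ from the Hales--Jewett theorem. Introduce a variable $n_{i,\sigma}$ for each $(i,\sigma)\in[N]\times\Sigma^N$. Put $b_i=\prod_\sigma n_{i,\sigma}$ and $b_\alpha=\prod_{i\in\alpha}b_i$. To the index $(i,\sigma)$ assign the function
\[ \Lambda_\sigma=\sum_{j\in[N]}L_{\sigma_j}(b_j) \]
and the polynomials $P_c(b_\alpha)$, for $c\in\Sigma$ and $i\in\alpha\subseteq[N]$. The function $\Lambda_\sigma$ is a sum of functions of single variables, and these polynomials are divisible by $n_{i,\sigma}$. So Lemma~\ref{lem:sep} gives $x_0\in A$ and values of the variables, all exceeding $1$, with
\[ f(x_0+\Lambda_\sigma+P_c(b_\alpha))=f(x_0+\Lambda_\sigma) \]
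for all $\sigma$, all $c$ and all non-empty $\alpha$.

Colour $\sigma$ by $f(x_0+\Lambda_\sigma)$. Take a monochromatic line, with variable set $\alpha$ and fixed letters $\sigma_j$ for $j\notin\alpha$. Put $b=b_\alpha$ and $x=x_0+\sum_{j\notin\alpha}L_{\sigma_j}(b_j)$. Then $f(x+L_c(b)+P_c(b))=f(x+L_c(b))$, and this is the colour of the line for every $c$.
\end{proof}

As in \cite{Sa}, we now construct numbers for which the colour of an expression depends only on its set of bases, and then apply the finite unions theorem. Let $U$ be a function from finite sequences of positive integers to $\N$. Given $y_1,\ldots,y_N$, a set $B\subseteq[N]$ and $0\le i\le N$, define
\[ X_i(B)=\Bigl\{\prod_{j>i,\ j\notin B}\varphi_j(y_j)\ :\ \varphi_j\in\E_{U(y_{j+1},\ldots,y_N)}\Bigr\}. \]
Note that $1\in X_i(B)$. We only need the case $k=0$ of the next lemma, but the extra coordinates carry the induction.

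\begin{lemma}\label{lem:structure}
Let $N,k\geq0$ and let $f$ be a finite colouring of $\N^k\times\N$. There are $s\in\N^k$ and $y_1,\ldots,y_N>1$ such that, for each $B\subseteq[N]$, the colour
\[ f\Bigl(s_1d_1,\ldots,s_kd_k\,;\ \prod_{i\in B}y_i^{e_i}\Bigr) \]
is the same for all choices of $d_1,\ldots,d_k\in X_0(B)$ and $e_i\in X_i(B)$.
\end{lemma}
\begin{proof}
We use induction on $N$, for all $k$ at once. The case $N=0$ is trivial. Suppose that $f$ has $r$ colours. Apply the induction hypothesis with $k+1$ in place of $k$, naming the variables $y_2,\ldots,y_N$. By compactness, there is a finite set $K$ of tuples $(s,s',y_2,\ldots,y_N)$, with $s\in\N^k$ and $s'\in\N$, that contains a solution for every $r^2$-colouring of $\N^{k+1}\times\N$. Let $Q$ bound all coordinates of the finitely many points involved in these solutions.

Let $\Phi$ be the set of functions $t\mapsto\varphi(t^{s'})$, where $(s,s',y_2,\ldots,y_N)\in K$ and $\varphi\in\E_{U(y_2,\ldots,y_N)}$. This is a finite subset of $\E$ containing the constant $1$. Colour $\rho\in\N^k$ by the list of all $f(\rho q;n)$ with $q\in[Q]^k$ and $n\in[Q]$, where vectors are multiplied coordinatewise. By \eqref{eq:vphi}, Proposition~\ref{prop:mixed} in $V^k$, and Fact~\ref{fact:VN}, there are $\rho\in\N^k$ and $u>1$ such that
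\begin{equation}\label{eq:strip}
f\bigl(\rho_1q_1\psi_1(u),\ldots,\rho_kq_k\psi_k(u);n\bigr)=f(\rho q;n)
\end{equation}
for all $\psi_1,\ldots,\psi_k\in\Phi$, $q\in[Q]^k$ and $n\in[Q]$.

Define a colouring of $\N^{k+1}\times\N$ by
\[ F(q,q';n)=\bigl(f(\rho q;n),\ f(\rho q;u^{q'}n)\bigr), \]
and take a solution $(s,s',y_2,\ldots,y_N)\in K$ for $F$. We claim that the vector $\rho s$ and the numbers $y_1=u^{s'},y_2,\ldots,y_N$ are as required.

If $1\in B$, then $X_0(B)=X_1(B)$ and $y_1^{e_1}=u^{s'e_1}$, so the claim follows from the second coordinate of $F$. If $1\notin B$, then $d_l=\psi_l(u)d_l'$ with $\psi_l\in\Phi$ and $d'_l\in X_1(B)$. By \eqref{eq:strip}, deleting the factors $\psi_l(u)$ does not change the colour. The claim then follows from the first coordinate of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be an $r$-colouring of $\N$, and take $N$ from Theorem~\ref{thm:FU}. For a sequence with product $Z$, let the value of $U$ be $w^{Z^w}$, where $w=\max\{W(S):S\subseteq[Z]\}$. Take $y_1,\ldots,y_N$ from Lemma~\ref{lem:structure} with $k=0$. Colour $S\subseteq[N]$ by $f(\prod_{a\in S}y_a)$, take $A_1,\ldots,A_m$ from Theorem~\ref{thm:FU}, and put $x_j=\prod_{a\in A_j}y_a$.

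Fix $j$, let $w=W(\{x_{j+1},\ldots,x_m\})$, and let $\varphi(t)=t^p\prod_l n_l^{t^l}\in\E_w$. Write $a_0=\min A_j$ and $x_j=hy_{a_0}$. Then
\[ \varphi(x_j)=\Bigl(y_{a_0}^{\,p}\prod_{l=1}^w\bigl(n_l^{h^l}\bigr)^{y_{a_0}^l}\Bigr)\prod_{a\in A_j\setminus\{a_0\}}y_a^{\,p}. \]
For each $a\in A_j$, the product $y_{a+1}\cdots y_N$ is at least as large as each of $x_{j+1},\ldots,x_m$. For $a=a_0$ it is also at least $h$. Hence $\varphi(x_j)=\prod_{a\in A_j}\varphi_a(y_a)$ with $\varphi_a\in\E_{U(y_{a+1},\ldots,y_N)}$.

Now consider an element $\prod_{i\in B}x_i^{e_i}$ of $PEP_W(x_1,\ldots,x_m)$, and let $B'=\bigcup_{i\in B}A_i$. If $j>i$ and $j\notin B$, then $A_j$ lies above $A_i$ and is disjoint from $B'$. So $e_i\in X_a(B')$ for every $a\in A_i$. By Lemma~\ref{lem:structure}, our element has the colour of $\prod_{a\in B'}y_a$. This colour does not depend on $B$.
\end{proof}

\section{Infinite Exponential Patterns}\label{sec:inf}

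Let $\Phi$ be a finite set of functions $\N\to\N$ containing the constant $1$. For a finite colouring $\tau$ of $\N$, put
\[ R(\Phi,\tau)=\bigl\{b>1:\ \{s\varphi(b):\varphi\in\Phi\}\text{ is $\tau$-monochromatic for some }s\in\N\bigr\}. \]
For $t\in\N$, let $\Phi^{(t)}$ consist of the functions $b\mapsto\varphi(b^t)$ with $\varphi\in\Phi$. Call a collection $\mathcal C$ of such sets $\Phi$ \emph{recurrent} if it is closed under the operations $\Phi\mapsto\Phi^{(t)}$ and any finitely many sets $R(\Phi,\tau)$, with $\Phi\in\mathcal C$, have a common element.

The next lemma puts $b$ into the same colour class as the rest of the pattern. It is a minimal-system argument of a familiar kind; compare \cite{DR,GP}.

\begin{lemma}\label{lem:transfer}
Let $\mathcal C$ be recurrent, and fix a rule that assigns a set $\Phi_j\in\mathcal C$ to each sequence $x_1,\ldots,x_{j-1}$. Every finite colouring of $\N$ admits $1<x_1<x_2<\cdots$ such that all the numbers $x_i^{\varphi_1(x_1)\cdots\varphi_{i-1}(x_{i-1})}$, with $\varphi_j\in\Phi_j$, have the same colour. Moreover, each $x_{j+1}$ is a perfect $x_j$th power.
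\end{lemma}
\begin{proof}
Let $\sigma_t$ be the continuous extension of $a\mapsto a^t$ to the compact space $\beta\N$ of ultrafilters. The ultrafilters containing all the sets $R(\Phi,\tau)$, with $\Phi\in\mathcal C$, form a non-empty closed set. This set is invariant under every $\sigma_t$, because $b^t\in R(\Phi,\tau)$ if and only if $b\in R(\Phi^{(t)},\tau)$. Let $Y$ be a minimal non-empty closed invariant subset of it, and fix $p\in Y$. By minimality $\sigma_tY=Y$, so every member of $Y$ contains the set of $t$th powers.

We construct sets $C_j\subseteq\N$, each belonging to some member of $Y$. Let $C_1$ be the colour class that belongs to $p$. Given $C_j$, the set $O=\{q\in Y:C_j\in q\}$ is non-empty and open. Every orbit in $Y$ is dense, so finitely many sets $\sigma_t^{-1}O$ cover $Y$. Hence
\[ \tau(s)=\min\{t:\sigma_{st}p\in O\} \]
is a finite colouring of $\N$. The sets $C_j$ and $R(\Phi_j,\tau)$ belong to a common ultrafilter, so we may choose $x_j$ in both. There are then $s,t$ such that $q=\sigma_{st}p$ satisfies $\sigma_{\varphi(x_j)}q\in O$ for all $\varphi\in\Phi_j$. Therefore $q$ contains
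\[ C_{j+1}=\{a:\ a\text{ is an $x_j$th power and }a^{\varphi(x_j)}\in C_j\text{ for all }\varphi\in\Phi_j\}. \]
This completes the construction. Since $x_i\in C_i$, all the stated numbers lie in $C_1$. Also $x_{j+1}\ge2^{x_j}>x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
The finite subsets of $\E$ containing $1$ form a recurrent collection. Indeed, given finitely many pairs $(\Phi,\tau)$, apply Proposition~\ref{prop:mixed} and Fact~\ref{fact:VN} to the union of the sets $\Phi$ and the product of the colourings $\tau$. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{Monochromatic Triples with Exponent $b^b$}\label{sec:bb}

The map $b\mapsto b\,v(b)$ is not admissible, so we need a different argument. Our first aim is the following.

\begin{prop}\label{prop:pair}
Let $P_1,\ldots,P_q\in\Z[t]$ and $G(b)=(P_1(b)v(b),\ldots,P_q(b)v(b))$. Every finite colouring of $V^q$ admits $x$ and $b>1$ such that $x$ and $x+G(b)$ have the same colour.
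\end{prop}

We show that the multiplicative averages of $\chi(G(b))$ are asymptotically non-negative for every character $\chi$. This gives recurrence by the spectral method of Kamae and Mend\`es France \cite{KM}. The non-negativity comes from a classification of invariant measures. Results of this kind for other actions appear in \cite{BF,EF}, and we prove the one we need directly.

Let $\Gamma=\Q_{>0}$, now written multiplicatively, and let $\mathbb T$ be the unit circle.

\begin{lemma}\label{lem:weyl}
Let $\Gamma$ act on a probability space $(X,\mu)$, preserving $\mu$. Let $D_1,\ldots,D_d:X\to\mathbb T$ be measurable, with $D_k(hx)=D_k(x)^{h^k}$ almost everywhere for each $h\in\N$. Let $E$ be the invariant set on which all the $D_k$ are roots of unity. Then each $D_k$ equals $1$ almost everywhere on $E$, and $\int D_1\cdots D_d\,d\mu=\mu(E)$.
\end{lemma}
\begin{proof}
Let $E_1\subseteq E$ be the set on which all the $D_k$ equal $1$. For almost every $x\in E$ we have $n!\,x\in E_1$ for all large $n$. Invariance of $\mu$ therefore gives $\mu(E_1)=\mu(E)$. It also gives
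\[ \int D_1\cdots D_d\,d\mu=\int\frac1H\sum_{h=1}^H\prod_{k}D_k^{(n!\,h)^k}\,d\mu . \]
Outside $E$, the integrand tends to $0$ as $H\to\infty$, by Weyl's equidistribution theorem. On $E_1$ it equals $1$.
\end{proof}

Suppose that $\Gamma$ acts linearly on a countable $\Q$-vector space $M$. It then acts on the compact character group $\widehat M$ by $(h\xi)(m)=\xi(h\cdot m)$. For an invariant probability measure $\mu$ on $\widehat M$, write $\widehat\mu(m)=\int\xi(m)\,d\mu(\xi)$. If $m=m_1+\cdots+m_d$ and $h\cdot m_k=h^km_k$ for all $h\in\N$, then
\begin{equation}\label{eq:split}
\widehat\mu(m)=\mu\{\xi:\ \xi\text{ is trivial on }\Q m_1+\cdots+\Q m_d\}.
\end{equation}
To see this, apply Lemma~\ref{lem:weyl} to $D_k(\xi)=\xi(cm_k)$ for each non-zero $c\in\Q$, and note that $E$ does not depend on $c$.

\begin{lemma}\label{lem:rigid}
Suppose that $M=M_1\oplus\cdots\oplus M_d$, and that $M'_k\subseteq M_k$ are invariant subspaces such that each $h\in\Gamma$ acts as the scalar $h^k$ on both $M'_k$ and $M_k/M'_k$. If $\mu$ is an ergodic invariant probability measure on $\widehat M$, then $\widehat\mu$ is the indicator function of an invariant subspace of $M$.
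\end{lemma}
\begin{proof}
It suffices to show that if $\widehat\mu(m)\neq0$, then almost every $\xi$ is trivial on $\Q m$.

Put $M'=\bigoplus_k M'_k$. By \eqref{eq:split} and ergodicity, $K'=\{m\in M':\widehat\mu(m)\ne0\}$ is a direct sum of subspaces of the $M'_k$, and almost every $\xi$ is trivial on it. Passing to $M/K'$, we may assume that $K'=0$. This means that the restriction $y=\xi|_{M'}$ is distributed according to Haar measure on $Y=\widehat{M'}$.

Now let $m=m_1+\cdots+m_d$, with $m_k\in M_k$ and $\widehat\mu(m)\neq0$. For $h\in\N$ put
\[ u_{k,h}=h\cdot m_k-h^km_k\in M'_k. \]
We will show that all the $u_{k,h}$ vanish. Then \eqref{eq:split} and ergodicity finish the proof. We may replace $M$ by its invariant subspace $M'+\Q m_1+\cdots+\Q m_d$.

Disintegrate $\mu=\int_Y\mu_y\,dy$. Choose $y$ at random, choose $\xi,\xi'$ independently according to $\mu_y$, and let $\nu$ be the distribution of $\xi\overline{\xi'}$. This is an invariant measure on the character group of $M/M'$. Applying \eqref{eq:split} in $M/M'$, which is spanned by the images of the $m_k$, we get
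\[ \nu(\{1\})=\widehat\nu(m)=\int_Y|\widehat{\mu_y}(m)|^2\,dy\ \geq\ |\widehat\mu(m)|^2>0. \]
The function $\xi\mapsto\mu_{\xi|_{M'}}(\{\xi\})$ is invariant and has integral $\nu(\{1\})$, so it is almost everywhere a positive constant. Hence there is an $N$ such that almost every $\mu_y$ is uniform on an $N$-element set $S_y$. Moreover, $S_{hy}=hS_y$ almost everywhere.

Fix $k$, and define $F(y)=\prod_{\xi\in S_y}\xi(m_k)$. By Newton's identities, $F(y)$ is a polynomial in the numbers $\widehat{\mu_y}(jm_k)$, $j\in[N]$, so $F$ is measurable. For $h\in\N$ it satisfies
\begin{equation}\label{eq:F}
F(hy)=F(y)^{h^k}\,y(Nu_{k,h}).
\end{equation}
The last factor is a character of $Y$. Consequently the function
\[ D(y_1,y_2,y_3)=F(y_1)F(y_2)\overline{F(y_3)}\,\overline{F(y_1y_2y_3^{-1})} \]
satisfies $D(hy_1,hy_2,hy_3)=D(y_1,y_2,y_3)^{h^k}$. The action of $\Gamma$ on $Y^3$ is ergodic, since every non-zero element of $(M')^3$ has an infinite orbit. So Lemma~\ref{lem:weyl} gives $\int D\in\{0,1\}$.

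On the other hand, $\int D=\sum_{u\in M'}|\widehat F(u)|^4>0$. Thus $\sum_u|\widehat F(u)|^4=1=\sum_u|\widehat F(u)|^2$. It follows that $F(y)=c\,y(u)$ almost everywhere, for some $c\in\mathbb T$ and $u\in M'$. Substituting in \eqref{eq:F} gives
\[ h\cdot u-h^ku=Nu_{k,h}. \]
The left side has zero component in $M'_k$, and the right side lies in $M'_k$. Hence $u_{k,h}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Embed $V^q$ in the countable vector space $A=V^q\otimes\Q$, and extend the colouring by copying it to each coset. It suffices to find a pair in $A$. Write $G(b)=\sum_{k=0}^db^kL_k(b)$, with homomorphisms $L_k:\Gamma\to A$. Let $I_N$ be the set of divisors of $(N!)^N$. These sets form a F{\o}lner sequence in $\Gamma$. We claim that every $\chi\in\widehat A$ satisfies
\begin{equation}\label{eq:pos}
\liminf_{N\to\infty}\ \operatorname{Re}\frac1{|I_N|}\sum_{b\in I_N}\chi(G(b))\geq0.
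\end{equation}

For $k\in[d]$, let $M_k$ be the space of functions $b\mapsto b^k(cL_k(b)+u)$ on $\Gamma$, where $c\in\Q$ and $u\in A$. Let $M'_k$ consist of those with $c=0$. With the action $(h\cdot m)(b)=m(hb)$, the space $M=\bigoplus_k M_k$ satisfies the hypotheses of Lemma~\ref{lem:rigid}. Put $g=G-L_0\in M$ and $\eta=\chi\circ L_0$, and let $\Gamma$ act on $\widehat M\times\mathbb T$ by $h(\xi,z)=(h\xi,\eta(h)z)$.

Define $\xi_b(m)=\chi(m(b))$. The points $(\xi_b,\eta(b))$ form an orbit, and at these points the continuous function $z\xi(g)$ takes the values $\chi(G(b))$. Every weak limit of the orbit averages over $I_N$ is an invariant measure. So it suffices to show that $J=\int z\xi(g)\,d\mu$ is non-negative for almost every ergodic component $\mu$ of such a limit. Lemma~\ref{lem:rigid} gives an invariant subspace $K$ with $\int\xi(m)\,d\mu=1_K(m)$ for all $m$.

If $\eta$ is trivial, then $z=1$ almost everywhere, and $J=1_K(g)$. If $\eta$ is non-trivial and $g\in K$, then $J=\int z\,d\mu=0$. Finally, suppose that $g\notin K$. No $h>1$ has eigenvalue $1$ on $M/K$, so the elements $h\cdot g$, for $h\in\N$, are distinct modulo $K$. The functions $\xi(h\cdot g)$ are therefore orthonormal. By invariance, each has inner product of modulus $|J|$ with $\overline z$, so $J=0$ by Bessel's inequality. This proves \eqref{eq:pos}.

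Take a translation invariant mean on $A$ and a colour class $C$ of mean $\delta>0$. The mean of $C\cap(C-u)$ is a positive definite function of $u$. It therefore equals $\int\chi(u)\,d\sigma(\chi)$ for a finite positive measure $\sigma$ on $\widehat A$, and $\sigma(\{1\})\geq\delta^2$ by the mean ergodic theorem. By \eqref{eq:pos} and Fatou's lemma,
\[ \liminf_{N\to\infty}\frac1{|I_N|}\sum_{b\in I_N}\int\chi(G(b))\,d\sigma(\chi)\geq\delta^2 . \]
So $C\cap(C-G(b))\neq\emptyset$ for some $b>1$.
\end{proof}

Consider the sets $\{1,\varphi\}$, where $\varphi(t)=t^{P(t)}$ and $P\in\Z[t]$ is non-negative on $\N$. By Proposition~\ref{prop:pair} and Fact~\ref{fact:VN}, applied to colourings $(\tau_1(s_1),\ldots,\tau_q(s_q))$ of $\N^q$, they form a recurrent collection. Taking $b=x_1$ and $a=x_2$ in Lemma~\ref{lem:transfer}, we obtain the following.

\begin{prop}\label{prop:triple}
Let $P\in\Z[t]$ be non-negative on $\N$. Every finite colouring of $\N$ admits a monochromatic triple $a,b,a^{b^{P(b)}}$ in which $a,b>1$ and $a$ is a $b$th power.\qed
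\end{prop}

One more triple is needed for Theorem~\ref{thm:three}. We obtain it by eliminating colours one at a time, as in the usual proof of Brauer's strengthening of van der Waerden's theorem.

\begin{prop}\label{prop:abb}
Every finite colouring of $V$ admits a monochromatic triple $x$, $x+v(b)$, $x+b\,v(b)$ with $b>1$.
\end{prop}
\begin{proof}
Suppose that $f$ is a counterexample with $r$ colours. Every limit of translates of $f$ is again a counterexample, so we may assume that $f$ is uniformly recurrent. Then for each finite $F\subseteq V$ there is a $T$ with the following property: for all $x,x'\in V$, some $t\in[T]$ satisfies
\begin{equation}\label{eq:ur}
f(x'+v(t)+w)=f(x+w)\qquad\text{for all }w\in F.
\end{equation}
Here we have used that each finite subset of $V$ has a translate inside $v(\N)$.

For a finite set $S\subseteq(\N\cup\{0\})\times V$, write $S(n)=\{n(c\,v(n)+u):(c,u)\in S\}$. Call $j$ \emph{attainable} if for all finite $F$ and $S$ there are $x\in V$ and $n\in\N$ such that each of the sets $x+w+S(n)$, $w\in F$, receives at most $j$ colours. Clearly $r$ is attainable and $0$ is not. We obtain a contradiction by showing that if $j\ge1$ is attainable, then so is $j-1$.

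Fix $F$ and $S$, and take $\ell\geq1$ with $c\leq\ell$ for all $(c,u)\in S$. Take $T$ as above. By van der Waerden's theorem, choose $H_0$ such that every $T$-colouring of $[H_0]$ contains a monochromatic progression with $\ell+1$ terms. Put $H=TH_0$ and
\[ C=\{0\}\cup\{cd\,v(d)+du-h\,v(h):\ (c,u)\in S,\ d,h\in[H]\}. \]
We first find $x\in V$ and $n>1$ such that the following hold for each $w\in F$.
\begin{enumerate}
\item[(a)] For all $h\in[H]$ and $u\in C$, we have $f(x+w+nu)=f(x+w)$ and $f(x+w+v(nh)+nu)=f(x+w+v(nh))$.
\item[(b)] The point $x+w$ and the points $x+w+nh\,v(nh)+nu$, for $h\in[H]$ and $u\in C$, receive at most $j$ colours in total.
\end{enumerate}
By Proposition~\ref{prop:mixed} and compactness, there is a finite set $K$ of triples $(w_0,u_0,m)$, with $m>1$, such that every $r^{|F|(H+1)}$-colouring of $V^2$ is constant on
\[ \{(w_0+\varepsilon v(m),\ u_0+mu):\ \varepsilon\in\{0,1\},\ u\in C\} \]
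for some triple in $K$. We will take $x=x_0+w_0+n_0u_0$ and $n=n_0m$. The points in (b) are then $x_0+(w_0+w)+n_0u_0$ and
\[ x_0+(w_0+w)+n_0\bigl(mh\,v(n_0)+u_0+mh\,v(mh)+mu\bigr). \]
Since $j$ is attainable, we may choose $x_0,n_0$ so that (b) holds for all triples in $K$ at once. Now colour $(w',u')\in V^2$ by the list of values
\[ f(x_0+w'+n_0u'+w),\qquad f(x_0+w'+n_0u'+w+v(n_0h))\qquad(w\in F,\ h\in[H]). \]
The triple in $K$ that serves for this colouring gives (a).

Let $R$ be the set of $h\in[H]$ such that $f(x+w+v(nh))=f(x+w)$ for all $w\in F$. By \eqref{eq:ur}, each $h\in[H_0]$ has a multiple $th\in R$ with $t\in[T]$. Colouring $h$ by such a $t$, we find a progression $a,a+d,\ldots,a+\ell d$ in $R$.

Let $w\in F$, $h\in R$ and $u\in C$, and put $z=x+w+nu$. By (a), both $z$ and $z+v(nh)$ have colour $f(x+w)$. Since $f$ is a counterexample, $z+nh\,v(nh)$ does not. So for each $w$, by (b), these last points receive at most $j-1$ colours. They include all of $x+an\,v(n)+w+S(nd)$, because for $(c,u)\in S$ and $h=a+cd$ we have
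\[ an\,v(n)+nd\bigl(c\,v(nd)+u\bigr)=nh\,v(nh)+n\bigl(cd\,v(d)+du-h\,v(h)\bigr). \]
Thus $j-1$ is attainable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The triple $a,b,a^b$ is due to Sahasrabudhe, and is contained in Theorem~\ref{thm:main}. Proposition~\ref{prop:triple} with $P(t)=t$ gives $a,b,a^{b^b}$. With $P(t)=t-1$, and with the base written as $a^b$, it gives $a^b,b,a^{b^b}$. Finally, given a colouring $f$ of $\N$, apply Proposition~\ref{prop:abb} and Fact~\ref{fact:VN} to the colouring $s\mapsto f(2^s)$. This gives $a,a^b,a^{b^b}$ with $a=2^s$.
\end{proof}

\section{Non-partition regularity and a classification of second order systems}\label{sec:neg}

The colourings in this section are those of \cite[Sections 5 and 7]{Sa}. Logarithms are to base $2$, and $\log^*x$ is the number of times that $\log$ must be applied to $x$ to reach a number at most $1$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
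If there is no directed cycle, relabel the variables so that every edge $i\to j$ has $i<j$. The exponent of a term with base $x_i$ is a product of factors $x_j^{\mu}$, where $\mu$ is a monomial not involving $x_j$. Let $l>i$ be the least index occurring in such a factor. If $l=j$, the factor is $x_l^p$, where $p$ depends only on $x_{l+1},\ldots,x_m$. If $l<j$, it is $n^{x_l^k}$, where $k\ge1$ is fixed and $n$ depends only on $x_{l+1},\ldots,x_m$. Collecting the factors with the same $l$, we can write the exponent as $\prod_{l>i}\varphi_l(x_l)$. Here $\varphi_l\in\E_w$, with $w$ bounded in terms of the system and the set $\{x_{l+1},\ldots,x_m\}$. So the system lies in $PEP_W(x_1,\ldots,x_m)$ for a suitable $W$, and Theorem~\ref{thm:main} applies.

Suppose instead that there is a directed cycle. For any values $x_1,\ldots,x_m>1$, some edge $i\to j$ of the cycle has $x_i\le x_j$. Let $y$ be the value of a term giving rise to this edge, and let $z$ be the largest variable in its exponent. Then $z\geq x_i$, and so
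\[ 2^z\leq y\leq z^{z^{Cz^C}}, \]
where $C$ depends only on the system. Hence $1\leq\log^*y-\log^*z\leq C'$, where $C'$ also depends only on the system. Colouring by $\log^*$ modulo $C'+1$ separates $y$ from $z$.
\end{proof}

For Theorem~\ref{thm:bb} we use the following fact \cite[Section 7]{Sa}. If $0<\theta_1<\theta_2<\cdots$ and $\liminf\theta_{n+1}/\theta_n>1$, then some finite colouring of $\mathbb R$ has no monochromatic pair $x,x+\theta_n$.

\begin{proof}[Proof of Theorem \ref{thm:bb}]
Let $\mathcal S$ be the smallest set of functions that contains $0$ and is closed under addition and under $E\mapsto t^{E}$. Each member is a finite sum of terms $t^{E'}$ with $E'\in\mathcal S$. It follows that $\mathcal S$ is closed under multiplication, and that its non-constant members are strictly increasing. By induction on the expression, $\varphi(t)=t^{E(t)}$ with $0\ne E\in\mathcal S$.

If $E'$ is constant in every term $t^{E'}$ of $E$, then $E$ is a polynomial with non-negative integer coefficients, and Proposition~\ref{prop:triple} applies. Otherwise, each term with $E'$ non-constant at least doubles when $t$ increases by $1$, and these terms dominate the rest. So $E$ is not a polynomial, and the numbers $\theta_b=E(b)\log b$, for $b\geq2$, satisfy $\liminf\theta_{b+1}/\theta_b\geq2$. Take a colouring of $\mathbb R$ as above, and give $a>1$ the colour of $\log\log a$. Since $\log\log a^{\varphi(b)}=\log\log a+\theta_b$, no pair $a,a^{\varphi(b)}$ is monochromatic.
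\end{proof}

The same argument with $\theta_b=2^b$ shows that $a,a^{2^{2^b}}$ is not partition regular. So the polynomials in the definition of $\E_w$ cannot be replaced by exponential functions.

\section{Open Problems}\label{sec:open}

The natural common extension of Theorem~\ref{thm:main} and Proposition~\ref{prop:triple} is the following, which we have been unable to prove or disprove.

\begin{question}
Does Theorem~\ref{thm:main} remain true if, in the definition of $\E_w$, the factor $t^p$ is replaced by $t^{p_0+p_1t+\cdots+p_wt^w}$ with $0\le p_k\leq w$?
\end{question}

A positive answer would remove the restriction on the polynomials $P_j$ in Theorem~\ref{thm:class}. It would also disprove Sahasrabudhe's conjecture about $a,b,a^b,a^{b^b}$. By Theorem~\ref{thm:three}, that conjecture cannot be proved by forbidding a smaller subpattern, and we expect it to be false.

The difficulty is that a colouring can force $b$ to be a perfect power, since $a^b$ is one. The method of Proposition~\ref{prop:pair} works along perfect powers, but it handles only two points. The method of Proposition~\ref{prop:abb} handles three points, but it needs long arithmetic progressions among the permitted values of $b$.

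\end{document}
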